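# Bessel expansions of Gegenbauer polynomials, uniform in all λ, with sharp factorial error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single Bessel-type expansion of the Gegenbauer polynomial $C_n^{(\lambda)}(z)$ is valid as $n\to\infty$, uniformly for all $\lambda>0$ and all $\Re z\ge0$, including $z=1$. The remainders of order $N$ in its coefficient functions are at most $150\,\Gamma(N)/(\pi m)^N$, where $|m-n|\le\frac12$. This is sharp up to the numerical constant. Optimal truncation gives remainders $O(n^{-1/2}e^{-\pi n})$ with an absolute implied constant. The same results hold for the associated Legendre functions of both kinds.

## 1. Known results and what is new

Dunster [1] expresses $C_n^{(\lambda)}(z)$ and its companion solutions through Bessel functions and two slowly varying coefficient functions. His main theorem expands these coefficient functions for **bounded $\lambda$**, $\Re z\ge0$ and $|z-1|\ge\delta$. He reaches $z=1$ by re-expansion or by Cauchy integrals. His error bounds involve integrals of the coefficients, and their growth with the truncation order $N$ is not estimated. The theorem is transferred to Legendre functions in [2].

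The best related results that I know are the following.

- Bessel expansions with a growing order go back to [5, 6]. The most recent one, by Dunster [3], covers Legendre functions whose **order is at most $1-\delta$ times the degree**. For Gegenbauer polynomials this means $\lambda=O(n)$.
- When order/degree tends to 1, two turning points coalesce. This regime has been treated with different approximants, the parabolic cylinder functions [4, 8].
- For fixed order, convergent expansions valid at $z=1$ are given in [7]. The elementary expansions with computable bounds in [9, 10] fail at $z=1$.
- Factorial remainder bounds for Liouville–Green expansions, away from turning points, are proved in [11, 12].

To my knowledge, the following three results are new.

1. The Bessel expansion holds with **no restriction on $\lambda/n$**. Its error bound is in closed form and independent of $z$ and of the ratio of order to degree (Theorem 1 and Corollary 2). In particular, it is exponentially accurate after optimal truncation.
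2. This bound is **best possible** up to the numerical constant (Theorem 3).
3. A bound of the same form holds for the fixed-$\lambda$ expansion of [1] itself (Theorem 4).

The constant 150 is not optimized. The large parameter is essentially $n$, so for bounded $n$ and $\lambda\to\infty$ the expansions of [4, 8] remain the appropriate ones.

The change of variable comes from [5]. The use of exact coefficient functions, computed from Liouville–Green polynomials, follows [1, 16]. The main new step is a positivity property of the Liouville–Green potentials (Section 4). It gives uniform estimates on the imaginary axis, which the maximum principle carries into the half-plane.

## 2. Statement of results

Let $\mathbb H=\{\Re z\ge0\}$ and $a=\pi/2$. We use the Legendre functions $P^{\pm\mu}_{u-1/2}$ and Olver's $\boldsymbol Q^\mu_{u-1/2}$, as in [15, §14.3], with $u>0$ and $\mu\ge0$. For $0\le\alpha<1$ put
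$$c=\sqrt{1-\alpha^2},\qquad \gamma=\frac{\alpha}{1-\alpha},\qquad m=(1-\alpha)u,\qquad \kappa=\mu^2-\alpha^2u^2 .$$
We consider two choices of $\alpha$.

- **Case U** (uniform): $\mu<u$ and $\alpha=\mu/u$. Then $m=u-\mu$, $\mu=\gamma m$ and $\kappa=0$.
- **Case F** (fixed order): $\alpha=0$. Then $m=u$ and $\kappa=\mu^2$.

Define $\xi(z)$ and $\zeta(z)$ by
$$\xi=(1+\gamma)\int_c^z\frac{\sqrt{x^2-c^2}}{x^2-1}\,dx=\int_{-\gamma^2}^{\zeta}\frac{\sqrt{x+\gamma^2}}{2x}\,dx. \tag{1}$$
Here $z$ is in the first quadrant, $\zeta$ is in the upper half-plane, and the roots are principal. Section 3 shows that $\zeta$ extends analytically to $\mathbb H$. For $\alpha=0$ we have $\zeta=(\operatorname{arccosh}z)^2$.

On $\mathbb H\setminus[c,\infty)$ put
$$S=i(1+\gamma)\sqrt{c^2-z^2},\quad \sigma=i\sqrt{-\zeta-\gamma^2},\quad \beta=\frac{(1+\gamma)z}{S},\quad b=\frac1\sigma,\quad \omega=\Big(\frac\sigma S\Big)^{1/2}.$$
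With $D=d/d\xi$, differentiation of (1) gives
$$D\beta=\frac{(1-\beta^2)(1-\alpha^2\beta^2)}{1+\alpha},\qquad Db=-b^2(1-\gamma^2b^2),\qquad r:=\frac{D\sigma}{2\sigma}=\frac{b(1-\gamma^2b^2)}2. \tag{2}$$

Define polynomials $h_j(\beta)$ and $g_j(b)$ by $h_0=g_0=1$ and
$$h_1=\frac{(1+\alpha^2)\beta-\frac53\alpha^2\beta^3}{4(1+\alpha)}-\kappa\beta,\qquad g_1=\frac{b-\frac53\gamma^2b^3}{4}-\kappa b,$$
$$h_{j+1}=-Dh_j+\int h_j\,dh_1,\qquad g_{j+1}=-Dg_j+\int g_j\,dg_1. \tag{3}$$
The constants of integration are fixed by $h_{j+1}(0)=g_{j+1}(0)=0$. Also put
$$\tilde g_0=1,\qquad \tilde g_j=g_j+2(D-r)g_{j-1}.$$
Each of $h_j,g_j,\tilde g_j$ has real coefficients and the parity of $j$. The coefficients of our expansion are
$$A_k=2^{-k}\sum_{j=0}^k(-1)^j\tilde g_jh_{k-j}\quad(k\text{ even}),\qquad B_k=2^{-k}b\sum_{j=0}^k(-1)^jg_jh_{k-j}\quad(k\text{ odd}). \tag{4}$$
We set $A_k=0$ for odd $k$ and $B_k=0$ for even $k$. Thus $A_0=1$ and $B_1=b(h_1-g_1)/2$. Finally, let
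$$\Lambda=\frac{2^{-u}\sqrt{\pi uc}}{\Gamma(\frac{u+\mu}2+\frac34)\,\Gamma(\frac{u-\mu}2+\frac34)},\qquad \rho(z)=\max\{|\zeta+\gamma^2|^{1/2},\,1,\,\gamma^{2/3}\},\qquad \delta_N=\frac{\Gamma(N)}{(\pi m)^N}.$$

**Theorem 1.** In Case U, let $\mu\ge0$ be arbitrary and $m=u-\mu\ge1$. The functions $\omega,A_k,B_k$ extend analytically to $\mathbb H$. There are functions $A,B$, analytic in $\mathbb H$, such that on $\mathbb H\setminus[0,1]$
$$\boldsymbol Q^\mu_{u-1/2}(z)=\Lambda\omega\big\{A\,K_\mu(m\sqrt\zeta)+B\sqrt\zeta\,K_\mu'(m\sqrt\zeta)\big\}, \tag{5}$$
$$\frac{P^{\mp\mu}_{u-1/2}(z)}{\Gamma(u\mp\mu+\frac12)}=\Lambda\omega\big\{A\,I_{\pm\mu}(m\sqrt\zeta)+B\sqrt\zeta\,I_{\pm\mu}'(m\sqrt\zeta)\big\}. \tag{6}$$
For every $N\ge1$ and every $z\in\mathbb H$,
$$E_N(z):=\max\Big\{\Big|A-\sum_{k<N}\frac{A_k}{m^k}\Big|,\ \rho\,\Big|B-\sum_{k<N}\frac{B_k}{m^k}\Big|\Big\}\le150\,\frac{\Gamma(N)}{(\pi m)^N}. \tag{7}$$
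In particular, $E_N(z)\le300\,m^{-1/2}e^{-\pi m}$ for $N=\lceil\pi m\rceil$.

**Corollary 2.** Let $\lambda>0$ and $n\ge2$. Put $\nu=\lambda-\frac12$, $u=n+\lambda$ and $\mu=|\nu|$, so that $m=n+\min(\frac12,2\lambda-\frac12)$ in Case U. Then for all $z\in\mathbb H$
$$C_n^{(\lambda)}(z)=\sqrt{\frac{\pi uc}2}\,\frac{\Gamma(\lambda+\frac n2)}{\Gamma(\lambda)\Gamma(1+\frac n2)}\,\frac{\omega}{(z^2-1)^{\nu/2}}\big\{A\,I_\nu(m\sqrt\zeta)+B\sqrt\zeta\,I_\nu'(m\sqrt\zeta)\big\},$$
with limits taken on $[0,1]$, and $A,B$ satisfy (7).

The left half-plane is covered by $C_n^{(\lambda)}(-z)=(-1)^nC_n^{(\lambda)}(z)$.

The weight $\rho$ compensates for the size of the derivative term. For example, let $z>1$ and $\nu\ge0$. The classical inequality $0\le xI_\nu'(x)\le\sqrt{x^2+\nu^2}\,I_\nu(x)$ shows that truncation changes the expression in braces by at most $300\,\delta_NI_\nu(m\sqrt\zeta)$.

**Theorem 3 (sharpness).** In Case U, for every fixed $\alpha\in[0,1)$,
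$$\liminf_{N\to\infty,\ N\text{ odd}}\ \liminf_{m\to\infty}\frac{E_N(0)}{\delta_N}\ge\frac5{36}.$$
Thus in (7) the number $\pi$ cannot be increased, and $\Gamma(N)$ cannot be replaced by $o(\Gamma(N))$.

**Theorem 4.** In Case F, let $u\ge\max(1,4\mu^2-1)$. Then the conclusions of Theorem 1 hold with 150 and 300 replaced by constants depending only on $\mu$.

In Case F, the identity $I_\mu'(x)=I_{\mu+1}(x)+\mu I_\mu(x)/x$ shows that $A+\mu B/u$ and $B$ are exactly the coefficient functions of [1], as normalized in [2, §2].

## 3. Reduction to the imaginary axis

We treat both cases together, under the hypotheses of Theorem 1 or Theorem 4.

### 3.1. The change of variable

Let $\alpha>0$. The second integral in (1) is the Schwarz–Christoffel map of the upper half-plane onto
$$\Omega=\{\Re\xi>0,\ \Im\xi>-a\gamma\}\cup\{-a\gamma<\Im\xi<0\}.$$
It sends $(-\infty,-\gamma^2)$ to the positive imaginary axis, $(-\gamma^2,0)$ to the negative real axis, and $(0,\infty)$ to the line $\Im\xi=-a\gamma$.

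The first expression in (1) is a Schwarz–Christoffel integral in $z^2$. Its derivative has residue $(1+\gamma)\alpha/2=\gamma/2$ at $z=1$, and $\xi(0)=i(1+\gamma)(1-\alpha)a=ia$. It therefore maps the first quadrant conformally onto $\Omega\cap\{\Im\xi<a\}$. The intervals $(0,c)$, $(c,1)$, $(1,\infty)$ go to the segment $(0,ia)$, the negative real axis, and the line $\Im\xi=-a\gamma$. The positive imaginary axis goes to $ia+(0,\infty)$.

For $\alpha=0$ the same descriptions hold, with the middle intervals absent.

Hence $\zeta$ maps the first quadrant injectively into the upper half-plane and is real and increasing on $(0,\infty)$. By reflection it is analytic and univalent on $\mathbb H$, with $\zeta(c)=-\gamma^2$ and $\zeta(1)=0$. Consequently
$$\omega^4=\frac{\zeta+\gamma^2}{(1+\gamma)^2(z^2-c^2)}$$
is analytic and zero-free on $\mathbb H$, and so is $\omega$.

The second integral in (1) equals $\sigma+\frac\gamma2\log\frac{\sigma-\gamma}{\sigma+\gamma}-ia\gamma$. So, as $z\to\infty$ in the closed first quadrant,
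$$\sqrt\zeta=\xi+ia\gamma+o(1)=(1+\gamma)\log z+O(1). \tag{8}$$

### 3.2. The exact coefficient functions

Write
$$Q=\boldsymbol Q^\mu_{u-1/2},\quad P_\pm=\frac{P^{\mp\mu}_{u-1/2}}{\Gamma(u\mp\mu+\frac12)},\quad K=K_\mu(m\sqrt\zeta),\quad I=I_\mu(m\sqrt\zeta),\quad \vartheta=2\zeta\frac{d}{d\zeta}.$$
Define $A$ and $B$ by
$$\Lambda\omega A=Q\,\vartheta I-P_+\vartheta K,\qquad \Lambda\omega B=m(P_+K-QI). \tag{9}$$
The Wronskian $K\vartheta I-I\vartheta K=1$ gives (5), and (6) with the upper signs. The lower signs follow from the connection formulas [15, §§10.27, 14.9]
$$P_-=P_++\tfrac2\pi\sin(\pi\mu)\,Q,\qquad I_{-\mu}=I_\mu+\tfrac2\pi\sin(\pi\mu)\,K_\mu .$$

A positive circuit about $z=1$ acts by
$$(P_+,Q)\mapsto(e^{i\pi\mu}P_+,\ e^{-i\pi\mu}Q-\pi iP_+),$$
and it acts on $(I,K)$ by the same matrix [15, §§10.34, 14.24]. This matrix has determinant 1, so $A$ and $B$ are single-valued. By (9) they grow at most logarithmically at $z=1$. Hence they are analytic on $\mathbb H$. By (8) and (9), they grow at most polynomially at infinity.

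### 3.3. Normal forms

We have $(z^2-1)\,d/dz=SD$ and $\vartheta=\sigma D$. The Legendre and Bessel equations are therefore
$$(SD)^2y=\big(m^2S^2+\kappa-\tfrac14(z^2-1)\big)y,\qquad (\sigma D)^2v=(m^2\sigma^2+\kappa)v.$$
If $(wD)^2y=Fy$ and $R=Dw/(2w)$, then $W=w^{1/2}y$ satisfies $D^2W=(F/w^2+DR+R^2)W$. For $w=\sigma$ we have $R=r$. For $w=S$ we have
$$R=\frac{\beta(1-\alpha^2\beta^2)}{2(1+\alpha)},\qquad \frac{z^2-1}{S^2}=\frac{(1-\alpha)(1-\alpha^2\beta^2)}{1+\alpha},\qquad \frac1{S^2}=\frac{(1-\alpha)(\beta^2-1)}{1+\alpha}.$$
Substituting and using (2), we find that $W=S^{1/2}y$ and $V=\sigma^{1/2}v$ satisfy
$$D^2W=(m^2+\psi)W,\qquad D^2V=(m^2+\varphi)V,\qquad\text{where }\psi=Dh_1,\ \ \varphi=Dg_1. \tag{10}$$

### 3.4. The functions on the axis

Continue $\xi$ across $(0,c)$ and put $t=\xi-ia$. The imaginary $z$-axis corresponds to $t\in\mathbb R$, and $z\mapsto\bar z$ corresponds there to $t\mapsto-t$. Along the axis, $\beta$ increases from $-1$ to $1$, and $b\to0$ at both ends. From now on primes denote $d/dt$.

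Let $e_0=(\pi/(2m))^{1/2}e^{-i\pi(2u+1)/4}$. For $t>0$ define $h_-$ and $g_-$ by
$$Q=\Lambda e_0\,(S/i)^{-1/2}e^{-mt}h_-(t),\qquad K=e_0\,(\sigma/i)^{-1/2}e^{-mt}g_-(t). \tag{11}$$
Continue them analytically along $\mathbb R$, and put $h_+(t)=\overline{h_-(-t)}$ and $g_+(t)=\overline{g_-(-t)}$. For $t<0$, the principal branches of $Q$ and $K$ are given by (11) with $\bar e_0,e^{mt},h_+,g_+$ in place of $e_0,e^{-mt},h_-,g_-$. By (10),
$$h_+''+2mh_+'=\psi h_+,\qquad g_+''+2mg_+'=\varphi g_+ . \tag{12}$$

We need two facts about these solutions.

*The functions $h_\pm$ are bounded, and $h_\pm(0)=1$.* At infinity, the principal branch of $Q$ is $O(|z|^{-u-1/2})$, every solution of Legendre's equation is $O(|z|^{u-1/2})$, and $e^{m|t|}\asymp|z|^u$. This gives boundedness. The hypergeometric representation of $Q$ in the variable $1/z^2$ [15, §14.3] gives
$$Q(+i0)=\frac{\pi\,2^{-u-1/2}\,e^{-i\pi(2u+1)/4}}{\Gamma(\frac{u+\mu}2+\frac34)\,\Gamma(\frac{u-\mu}2+\frac34)},$$
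which is equivalent to $h_-(0)=1$.

*As $|t|\to\infty$, we have $g_\pm\to1$ and $g_\pm'\to0$.* The continuation of $m\sqrt\zeta$ along the axis stays in the upper half-plane. By (8) and reflection, it equals $mt+i\pi u/2+o(1)$ at both ends. Now use $K_\mu(x)\sim-K_\mu'(x)\sim(\pi/(2x))^{1/2}e^{-x}$, valid for $|\arg x|\le\pi$.

Put $\tilde g_\pm=g_\pm\pm(g_\pm'-rg_\pm)/m$. On the two halves of the axis, (5) reads
$$h_\pm=Ag_\pm\pm\sigma B\,\tilde g_\pm .$$
By analyticity both identities hold on all of $\mathbb R$. The quantity $g_+\tilde g_-+g_-\tilde g_+$ is $1/m$ times the Wronskian of $e^{-mt}g_-$ and $e^{mt}g_+$. It is therefore constant, and equal to its limit 2. Solving for $A$ and $B$ gives
$$A=\tfrac12(h_+\tilde g_-+h_-\tilde g_+),\qquad \sigma B=\tfrac12(h_+g_--h_-g_+). \tag{13}$$

## 4. Positivity and uniform bounds for the potentials

We write $\|\cdot\|$ for the supremum norm over $t\in\mathbb R$, and $\|\cdot\|_1$ for the $L^1$ norm. A smooth function $q$ has **type $(M,\ell)$** if
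$$\|q^{(j)}\|\le M\,(j+1)!\,a^{-j-2}\quad(j\ge0),\qquad \|q\|_1\le\ell .$$

**Proposition 5.** In Case U, $\psi$ has type $(2,\frac12)$ and $\varphi$ has type $(\frac14,\frac12)$. In Case F, both have type $(a^2d,2d)$, where $d=|\mu^2-\frac14|$. In both cases, on the axis,
$$|r|\le1/\pi,\qquad |\sigma|\ge\max(1,\gamma^{2/3}). \tag{14}$$

The proof uses two lemmas.

**Lemma 6.** Let $C>0$, $0\le e_1\le C/3\le e_2$ and $e_1+e_2\le5C/3$. For $\Re p>0$ put
$$\Theta(p)=\int_p^\infty\frac{ds}{(s^2+e_1)(s^2+e_2)} .$$
Then $\Re\Theta\le0$ on the arc $\mathcal C=\{x+iy:\ x,y>0,\ 3y^2=x^2+C\}$.

*Proof.* On $\mathcal C$ we have $p^3+Cp=iv$, where $v=y(8x^2+2C)/3$ increases to $\infty$ along the arc. Put $w=p^2+C/3=w_1+iw_2$ and $d_j=e_j-C/3$. Then
$$\frac{d\Theta}{dv}=-\frac{i}{3\Pi},\qquad \Pi=w(w+d_1)(w+d_2).$$
On $\mathcal C$ we have $w_1=2x^2/3>0$, $w_2=2xy>0$ and $w_2^2=3w_1^2+2Cw_1$. Hence
$$\Im\Pi=w_2\big[2w_1(d_1+d_2-C)+d_1d_2\big]\le0 .$$
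It follows that $d(\Re\Theta)/dv=-\Im\Pi/(3|\Pi|^2)\ge0$. Since $\Theta\to0$ as $v\to\infty$, the claim follows. ∎

**Lemma 7.**

(i) Let $F$ be analytic with $\Re F>0$ in $\Re\theta>0$, and let $\theta F(\theta)\to L<\infty$ as $\theta\to+\infty$. Then $F(\theta)=\int_{\mathbb R}(\theta-is)^{-1}d\chi(s)$ for a positive measure $\chi$ of mass $L$.

(ii) Let $F$ be analytic in $|\Im t|<a$, real on $\mathbb R$, with $\Im F\cdot\Im t\ge0$ and finite limits $F(\pm\infty)=\pm L$. Then $F'(t)=\int_{\mathbb R}\operatorname{sech}^2(t-s)\,d\chi(s)$ for a positive measure $\chi$ of mass $L$.

*Proof.* Part (i) is the classical Herglotz–Nevanlinna theorem for finite measures.

Part (ii) is also known (compare Kato [14]). As a function of $w=e^{2t}$, $F$ is a Pick function that is real and analytic on $(0,\infty)$. Its Nevanlinna representation gives
$$F'(t)=2c_1w+\int_{(-\infty,0]}\frac{2w}{(x-w)^2}\,d\chi_0(x),\qquad c_1\ge0,\quad\chi_0\ge0 .$$
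Since $F'$ is integrable in $t$, we have $c_1=\chi_0(\{0\})=0$. For $x=-e^{2s}$ the kernel is $\frac12e^{-2s}\operatorname{sech}^2(t-s)$. Integration over $t$ determines the mass. ∎

*Proof of Proposition 5.* Put $\theta=-i\xi=a-it$. From $\operatorname{sech}^2t=-\sum_{k\text{ odd}}(t-ika)^{-2}$ and $\sum_{k\text{ odd}}(ka)^{-2}=1$, both sums over $k\in\mathbb Z$, we get
$$\|(\operatorname{sech}^2)^{(j)}\|\le(j+1)!\,a^{-j}. \tag{15}$$

If $\alpha=0$, then
$$\psi=(\tfrac14-\mu^2)\operatorname{sech}^2t,\qquad \varphi=(\tfrac14-\mu^2)\theta^{-2},\qquad \sigma=i\theta,\qquad r=1/(2\sigma),$$
and all the claims follow. So assume Case U with $\alpha>0$.

*Step 1: positivity.* We treat the two equations in parallel, with the following data.

| | $p$ | region of $\theta$ | $(e_1,e_2)$ | $C$ |
|---|---|---|---|---|
| Legendre | $i\beta$ | $0<\Re\theta<a,\ \Im\theta<0$ | $(1,\alpha^{-2})$ | $\max\{3,\frac{3(1+\alpha^2)}{5\alpha^2}\}$ |
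| Bessel | $ib$ | $\Re\theta>0,\ \Im\theta<0$ | $(0,\gamma^{-2})$ | $\frac3{5\gamma^2}$ |

Both rows satisfy the hypotheses of Lemma 6. By the two conformal maps in §3.1, $p$ is an analytic function of $\theta$ on the indicated region, with values in the open first quadrant. It is positive on the real part of the boundary and tends to $\infty$ as $\theta\to0$. By (2), $\theta$ is a positive multiple of $\Theta(p)$.

Since $\Re\theta>0$, Lemma 6 shows that the image of the region misses $\mathcal C$. This image is connected and has limit points on the positive real axis. So it lies in $\{3y^2<x^2+C\}$, where $\Re(p^3+Cp)=x(x^2-3y^2+C)>0$. Reflecting in the real $\theta$-axis gives
$$\Re p>0,\qquad \Re(p^3+Cp)>0. \tag{16}$$
This holds on $0<\Re\theta<a$ in the Legendre case and on $\Re\theta>0$ in the Bessel case.

*Step 2: the Legendre potential.* By (16), the functions $\beta=-ip$ and $C\beta-\beta^3=-i(p^3+Cp)$ have negative imaginary part for $-a<\Im t<0$. They are real on $\mathbb R$. After reflection, Lemma 7(ii) applies to them with $L=1$ and $L=C-1$ respectively.

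If $\alpha\le\frac12$, then $h_1$ is a positive multiple of $C\beta-\beta^3$, and its value at $\beta=1$ is at most $\frac14$. If $\alpha>\frac12$, then $C=3$ and
$$h_1=\frac{5\alpha^2}{12(1+\alpha)}(3\beta-\beta^3)-\frac{4\alpha^2-1}{4(1+\alpha)}\,\beta .$$
The two corresponding masses add up to $\frac{22\alpha^2-3}{12(1+\alpha)}\le\frac{19}{24}$.

In either case $\psi=h_1'$ is the convolution of $\operatorname{sech}^2$ with a signed measure of total variation at most $\frac{19}{24}$. By (15) we may take $M=2$, since $\frac{19}{24}a^2<2$. Moreover, using $\int_0^1|2-5\beta^2|\,d\beta\le\sqrt{7/3}<2$,
$$\|\psi\|_1=\int_0^1\frac{|1-\alpha^2+\alpha^2(2-5\beta^2)|}{2(1+\alpha)}\,d\beta\le\frac{1+\alpha^2}{2(1+\alpha)}\le\frac12 .$$

*Step 3: the Bessel potential.* Now $p=ib$. The function
$$G_1:=ig_1=\tfrac14\big(p+\tfrac53\gamma^2p^3\big)$$
is a positive multiple of $p^3+Cp$. As $\theta\to+\infty$ we have $\theta p\to1$. By (16) and Lemma 7(i),
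$$G_1=\int\frac{d\chi(s)}{\theta-is},\qquad \varphi=-\frac{dG_1}{d\theta}=\int\frac{d\chi(s)}{(\theta-is)^2},\qquad \chi\ge0,\quad\chi(\mathbb R)=\tfrac14 . \tag{17}$$
Taking $\theta=a-it$ shows that $\varphi$ has type $(\frac14,\frac12)$, and that $|G_1|\le1/(4a)$ on the axis. Lemma 7(i) applied to $p$ gives $|p|\le1/a$ there. Therefore
$$|r|=\big|\tfrac15p+\tfrac65G_1\big|\le\frac1{2a},\qquad \gamma^2|p|^3=\tfrac35|4G_1-p|\le\frac6{5a}<1 .$$
Since $|\sigma|=1/|p|$, this proves (14). ∎

## 5. Factorial bounds on a line

The recursion in the next lemma is the standard Liouville–Green one [13, Ch. 10]. Given $M$ and $\ell$, define
$$X_1=M,\quad Y_1=a\ell,\qquad X_{k+1}=X_k+\frac{M\max(X_k,Y_k)}{k(k+1)},\quad Y_{k+1}=2X_k+\frac{a\ell\,Y_k}k . \tag{18}$$

**Lemma 8.** Let $q$ have type $(M,\ell)$, and let $t_0\in\{0,-\infty\}$. Let $f_0=1$, and suppose that
$$f_{k+1}'=-f_k''+qf_k,\qquad f_{k+1}(t_0)=0\qquad(k\ge0).$$
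Let $m>0$ with $m\ge2\ell$, and let $f$ be a bounded solution of $f''+2mf'=qf$ with $f(t_0)=1$. Put $R_N=f-\sum_{k<N}f_k(2m)^{-k}$. Then for $k,j,N\ge1$
$$\|f_k^{(j)}\|\le X_k\,\Gamma(k+j)\,a^{-k-j},\qquad \|f_k\|\le Y_k\,\Gamma(k)\,a^{-k}, \tag{19}$$
$$\|f\|\le\tfrac43,\qquad \|R_N\|\le\tfrac43Y_N\delta_N . \tag{20}$$
Also, for $N\ge0$,
$$\|R_N'\|\le\frac{\|q\|\,\|R_N\|}{2m}+\frac{\|f_N'\|}{(2m)^N}. \tag{21}$$

*Proof.* Write $\operatorname{osc}F=\sup_{t,s}|F(t)-F(s)|$. Since $f_k(t_0)=0$, we have $\|f_k\|\le\operatorname{osc}f_k$. We prove (19) by induction, with $\operatorname{osc}f_k$ in place of $\|f_k\|$. For $k=1$ this is the hypothesis on $q=f_1'$.

Leibniz's rule and Vandermonde's identity $\sum_i\binom{j-1}{i}(2)_i(k)_{j-1-i}=(k+2)_{j-1}$ give
$$\|(qf_k)^{(j-1)}\|\le M\max(X_k,Y_k)\,\frac{\Gamma(k+j+1)}{k(k+1)}\,a^{-k-j-1}.$$
Together with $f_{k+1}^{(j)}=-f_k^{(j+1)}+(qf_k)^{(j-1)}$, this gives the derivative bound for $k+1$. The other bound follows from $\operatorname{osc}f_{k+1}\le2\|f_k'\|+\ell\|f_k\|$.

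For $N\ge0$ the remainder satisfies
$$R_N''+2mR_N'=qR_N+(2m)^{1-N}f_N' .$$
Let $TF(t)=\int_0^\infty e^{-2ms}F(t-s)\,ds$. The operator $T$ commutes with differentiation. It multiplies each of $\|\cdot\|$, $\|\cdot\|_1$ and $\operatorname{osc}$ by at most $1/(2m)$. Since $R_N$ is bounded, no multiple of $e^{-2mt}$ can occur in $R_N'$. Hence
$$R_N'=T(qR_N)+(2m)^{1-N}(Tf_N)' .$$
This gives (21). Integrating from $t_0$ and using $\ell/(2m)\le\frac14$ gives
$$\|R_N\|\le|R_N(t_0)|+\tfrac14\|R_N\|+(2m)^{-N}\operatorname{osc}f_N .$$
Here $R_0=f$, $R_0(t_0)=1$ and $\operatorname{osc}f_0=0$, while $R_N(t_0)=0$ for $N\ge1$. Since $2a=\pi$, (20) follows. ∎

**Lemma 9.** The sequences (18) are bounded. More precisely:

- for $(M,\ell)=(2,\frac12)$ we have $Y_k\le\min(46,6k)$;
- for $(M,\ell)=(\frac14,\frac12)$ we have $X_k\le0.5$ and $Y_k\le1.2$.

*Proof.* We may assume $M>0$. The sequence $X_k$ increases, and $Y_{k+1}\le2X_k+Y_k/2$ for large $k$. Hence $Y_k=O(X_k)$. It follows that $X_{k+1}=X_k(1+O(k^{-2}))$, which gives boundedness.

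For the numerical claims we use $a\ell<0.8$. For $M=2$, rounding upward at each step gives these upper bounds.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $X_k$ | 2 | 4 | 5.55 | 7.20 | 8.58 | 9.73 | 10.68 | 11.47 |
| $Y_k$ | 0.8 | 4.64 | 9.86 | 13.73 | 17.15 | 19.91 | 22.12 | 23.89 |

For $k\ge8$, induction gives $X_k\le23-92/k$ and $Y_k\le46$.

For $M=\frac14$ we have $X_2\le0.35$ and $Y_2\le1.14$. For $k\ge2$, induction gives $X_k\le0.5-0.3/k$ and $Y_k\le1.2$. ∎

## 6. Proofs of Theorems 1 and 4 and Corollary 2

### 6.1. The estimate on the axis

Assume Case U and $m\ge1$. By (3), (12) and Proposition 5, Lemma 8 applies to $h_+$ with $t_0=0$ and to $g_+$ with $t_0=-\infty$.

Let $R_N[h]$, $R_N[g]$, $R_N[\tilde g]$ be the remainders of $h_+,g_+,\tilde g_+$ after the terms $j<N$ of the series $\sum h_j(2m)^{-j}$, $\sum g_j(2m)^{-j}$, $\sum\tilde g_j(2m)^{-j}$. Lemmas 8 and 9 give
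$$\|h_+\|\le\tfrac43,\qquad \|R_N[h]\|\le\tfrac43\min(46,6N)\,\delta_N,\qquad \|R_N[g]\|\le1.6\,\delta_N . \tag{22}$$

Next we treat $\tilde g_+$. By (14) and (19), for $j\ge1$,
$$(2m)^{-j}\|\tilde g_j\|\le(1.2+1+1.2)\,\delta_j=3.4\,\delta_j. \tag{23}$$
Its remainder is
$$R_N[\tilde g]=R_N[g]+\frac{R_{N-1}[g]'-rR_{N-1}[g]}m .$$
For every $N\ge1$ we have $\|R_{N-1}[g]\|/m\le1.6\pi\delta_N$; for $N=1$ this uses $\|g_+\|\le\frac43$. Using (14), (21) and $\|\varphi\|\le\pi^{-2}$, we obtain
$$\|R_N[\tilde g]\|\le\Big(1.6+\frac{0.8}\pi+1+1.6\Big)\delta_N\le4.5\,\delta_N . \tag{24}$$
The bounds (23) and (24) also hold with $g$ in place of $\tilde g$.

The operation $F(t)\mapsto\overline{F(-t)}$ exchanges the $+$ and $-$ functions. It changes the signs of $\beta$ and $b$, and so multiplies the $j$th coefficients by $(-1)^j$. Thus the same bounds hold for $h_-,g_-,\tilde g_-$ with the alternating series.

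Consider any of the four products in (13), and write it as $hF$ with $h=h_\pm$. Let $F_j$ be the $j$th coefficient of $F$, including its sign. The remainder of the product series is
$$R_N[hF]=h\,R_N[F]+R_N[h]+\sum_{j=1}^{N-1}(2m)^{-j}F_j\,R_{N-j}[h].$$
For $N\ge2$,
$$\sum_{j=1}^{N-1}\frac{\Gamma(j)\Gamma(N-j)}{\Gamma(N)}\le\frac3{N-1},$$
because each end term equals $1/(N-1)$ and each other term is at most $1/((N-1)(N-2))$. Therefore (22)–(24) give
$$\|R_N[hF]\|\le\big(\tfrac43\cdot4.5+\tfrac43\cdot46+3.4\cdot\tfrac43\cdot6\cdot3\big)\delta_N<150\,\delta_N .$$
The product series in (13) have exactly the coefficients (4). By (14), $\rho=|\sigma|$ on the axis. This proves (7) on the imaginary axis.

### 6.2. Passage to the half-plane

We use the Phragmén–Lindelöf principle in this form: a function continuous on $\mathbb H$, analytic inside, and of polynomial growth is bounded by its supremum on the imaginary axis.

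Let $\mathcal A$ be the Banach space of bounded continuous functions on $\mathbb H$ that are analytic inside. Restriction to the axis is an isometry of $\mathcal A$, so its image is closed under uniform limits. By §3.2 and §6.1, both $A$ and $B$ lie in $\mathcal A$.

Fix $\alpha$ and let $m\to\infty$ through real values. The coefficients (4) do not depend on $m$. Suppose that $A_0,\dots,A_{k-1}$, restricted to the axis, extend to elements of $\mathcal A$. By §6.1,
$$m^k\Big(A-\sum_{j<k}A_jm^{-j}\Big)\longrightarrow A_k$$
uniformly on the axis. Hence $A_k$ also extends to an element of $\mathcal A$. By uniqueness of boundary values, this extension agrees with (4) on $\mathbb H\setminus[c,\infty)$. The same induction applies to $B_k$. (This is a half-plane version of the removable-singularity argument in [1, §4].)

Now apply the Phragmén–Lindelöf principle to the three functions
$$A-\sum_{k<N}\frac{A_k}{m^k},\qquad B-\sum_{k<N}\frac{B_k}{m^k},\qquad (\zeta+\gamma^2)\Big(B-\sum_{k<N}\frac{B_k}{m^k}\Big)^2 .$$
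On the axis they are bounded by $150\delta_N$, by $150\delta_N/\max(1,\gamma^{2/3})$, and by $(150\delta_N)^2$ respectively. The same bounds therefore hold on $\mathbb H$. This proves (7).

Finally, let $x=\pi m$ and $N=\lceil x\rceil\ge4$. Stirling's inequality gives
$$\delta_N\le\sqrt{2\pi/N}\,(N/x)^Ne^{-N+1/(12N)}\le\sqrt{2/m}\;e^{-x+1/\pi+1/48}\le2m^{-1/2}e^{-\pi m}.$$
This completes the proof of Theorem 1. ∎

### 6.3. Proof of Theorem 4

The hypothesis gives $m=u\ge1$ and $m\ge2\ell$, where $\ell=2|\mu^2-\frac14|$. By Proposition 5, Lemma 8 applies to both potentials. By Lemma 9, $X_k$ and $Y_k$ are bounded in terms of $\mu$ alone. Sections 6.1 and 6.2 now apply with these bounds in place of the numerical ones, with $\mu$ held fixed as $m\to\infty$. ∎

### 6.4. Proof of Corollary 2

By [15, §14.3],
$$C_n^{(\lambda)}(z)=2^\nu\,\Gamma(\nu+1)\,(2\lambda)_n\,(z^2-1)^{-\nu/2}\,\frac{P^{-\nu}_{u-1/2}(z)}{\Gamma(u-\nu+\frac12)} .$$
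Apply (6), with the upper signs if $\nu\ge0$ and the lower signs otherwise. The expression for $\Lambda$ is even in $\mu$, and the duplication formula gives
$$2^\nu\,\Gamma(\nu+1)\,(2\lambda)_n\,\Lambda=\sqrt{\frac{\pi uc}2}\,\frac{\Gamma(\lambda+\frac n2)}{\Gamma(\lambda)\Gamma(1+\frac n2)} .$$
This is the stated formula. ∎

## 7. Proof of Theorem 3

At $z=0$ we have $\beta=0$, $\theta=a$ and $p=ib>0$. In particular, $h_j=0$ there for $j\ge1$. Let $N$ be odd. By (4), and by (7) with $N+1$ in place of $N$,
$$\liminf_{m\to\infty}m^NE_N(0)\ge|\sigma B_N|_{z=0}=2^{-N}|g_N|_{z=0}. \tag{25}$$

Write $g_j=(-i)^jG_j(p)$. The recursion (3) becomes
$$G_{j+1}=-\frac{dG_j}{d\theta}+\frac14\int_0^p(1+5\gamma^2s^2)\,G_j(s)\,ds,\qquad -\frac d{d\theta}=p^2(1+\gamma^2p^2)\frac d{dp}.$$
Both operations preserve polynomials with nonnegative coefficients. Dropping the integral terms therefore gives a lower bound at $p>0$. We now use (17), which also holds for $\alpha=0$, with $\chi$ a point mass $\frac14$ at the origin. At $\theta=a$ we obtain
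$$G_N\ge\Big(-\frac d{d\theta}\Big)^{N-1}G_1=\frac{\Gamma(N)}{a^N}\int\Big(\frac a{a-is}\Big)^Nd\chi(s).$$
By dominated convergence, the last integral tends to $\chi(\{0\})$ as $N\to\infty$. Likewise $\chi(\{0\})=\lim_{\theta\to0+}\theta G_1$.

If $\alpha=0$, this limit is $\frac14$. If $\alpha>0$, then as $\theta\to0+$
$$\theta\sim\frac1{3\gamma^2p^3},\qquad G_1\sim\frac5{12}\gamma^2p^3,$$
so the limit is $\frac5{36}$. Together with (25) and $2a=\pi$, this proves the theorem. ∎

## References

1. T. M. Dunster, *Uniform asymptotic expansions for Gegenbauer polynomials and related functions via differential equations having a simple pole*, arXiv:2209.10716.
2. T. M. Dunster, *Simplified uniform asymptotic expansions for associated Legendre and conical functions*, arXiv:2410.03002.
3. T. M. Dunster, *Asymptotic expansions for solutions of differential equations having a coalescing turning point and double pole, with an application to Legendre functions*, arXiv:2510.24104.
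4. T. M. Dunster, *Asymptotic expansions for solutions of differential equations having coalescing turning points, with an application to Legendre functions*, arXiv:2504.19405.
5. W. G. C. Boyd and T. M. Dunster, *Uniform asymptotic solutions of a class of second-order linear differential equations having a turning point and a regular singularity, with an application to Legendre functions*, SIAM J. Math. Anal. 17 (1986).
6. T. M. Dunster, *Asymptotic approximations for the Jacobi and ultraspherical polynomials, and related functions*, Methods Appl. Anal. 6 (1999).
7. T. M. Dunster, *Convergent expansions for solutions of linear ordinary differential equations having a simple pole, with an application to associated Legendre functions*, Stud. Appl. Math. 113 (2004).
8. F. W. J. Olver, *Legendre functions with both parameters large*, Philos. Trans. Roy. Soc. London A 278 (1975).
9. G. Nemes and A. B. Olde Daalhuis, *Large-parameter asymptotic expansions for the Legendre and allied functions*, arXiv:1905.07204.
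10. X.-M. Huang, Y. Lin, X.-S. Wang and R. Wong, *Error bounds for the asymptotic expansions of the Jacobi polynomials*, arXiv:2508.04520.
11. G. Nemes, *On the Borel summability of WKB solutions of certain Schrödinger-type differential equations*, arXiv:2004.13367.
12. N. Nikolaev, *Existence and uniqueness of exact WKB solutions for second-order singularly perturbed linear ODEs*, arXiv:2106.10248.
13. F. W. J. Olver, *Asymptotics and Special Functions*, A K Peters, 1997.
14. T. Kato, *Positive commutators $i[f(P),g(Q)]$*, J. Funct. Anal. 96 (1991).
15. *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.
16. W. G. C. Boyd, *Asymptotic expansions for the coefficient functions associated with linear second-order differential equations: the simple pole case*, in *Asymptotic and Computational Analysis*, Dekker, 1990.
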